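\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Two-valued special representations \\ of multidimensional Borel flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every free Borel $\R^d$-flow is known to be a special flow generated by a bi-Lipschitz cocycle. We show that the cocycle can be chosen to take just two values on each generator of $\Z^d$ and to deviate from the identity by no more than any prescribed unbounded function. Neither requirement can be strengthened, and we determine which pairs of values work for all flows. It follows that the orbits of any free Borel $\R^d$-flow can be tiled using $d+1$ rectangular boxes. We also prove that $d$ boxes do not suffice, as conjectured by Kra, Quas, and \c{S}ahin.
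\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

By the work of Ambrose and Kakutani~\cite{AK}, a free measure-preserving $\R$-flow can be built under a function over a single transformation. Rudolph~\cite{Rud76} discovered that the function need only take two values, and Krengel~\cite{Kre} showed that their frequencies can be prescribed.

For $\R^d$-flows the subject developed in two directions. Katok~\cite{Kat} replaced the function with an $\R^d$-valued cocycle over a $\Z^d$-action, and proved that this cocycle can be made bi-Lipschitz with constants close to $1$. Rudolph~\cite{Rud88} tiled almost every orbit using $2^d$ rectangular boxes, which also gives a representation over a $\Z^d$-action, and he asked whether fewer boxes would do. Kra, Quas, and \c{S}ahin~\cite{KQS} lowered the number to $d+1$. They proved it optimal for $d=2$ and conjectured that it is optimal for all $d$.

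In Borel dynamics no orbit may be discarded. The Ambrose--Kakutani theorem was transferred to this setting by Wagh~\cite{Wagh}, and the one-dimensional theorems of Rudolph and Krengel by Slutsky~\cite{Slu19}. Slutsky also proved the Borel version of Katok's theorem~\cite{Slu23}, which is our point of departure. His cocycle is bi-Lipschitz, but there is no bound on the number of its values. Rudolph's rectangular tilings were constructed in~\cite[Theorem~7.1]{Slu17} outside a set that is null for all invariant probability measures. We know of no earlier result for $d\ge2$ that gives either a cocycle with finitely many values on the generators, or a tiling by finitely many boxes, on all orbits.

This paper joins the two directions and finds an optimal form of each. The main result, Theorem~\ref{thm:main}, says that every free Borel $\R^d$-flow is a special flow generated by a cocycle $\rho$, with bi-Lipschitz constants as close to $1$ as desired, such that
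\[
\rho(e_i,z)\in\{e_i-w,\ e_i+w\}\qquad\text{and}\qquad \|\rho(n,z)-n\|\le\omega(\|n\|).
\]
Here $\omega$ is any positive non-decreasing unbounded function, and $w$ is any sufficiently small vector whose coordinates together with $1$ are rationally independent. Two values cannot be reduced to one, and $\omega$ cannot be bounded. For $d\ge2$ a two-valued representation appears to be new in ergodic theory as well. Such a representation produces a tiling by $d+1$ boxes, and Theorem~\ref{thm:lower} shows that this number is optimal in every dimension, which settles the conjecture from~\cite{KQS}.

\subsection{Structure of the paper}

Section~\ref{sec:torus} constructs maps from a flow to a torus that are equivariant up to a slowly growing error in a dense subspace (Theorem~\ref{thm:torus}). All of our existence results come from these maps. The first application is the Borel version of Rudolph's theorem on $2^d$ boxes (Theorem~\ref{thm:rudolph}).

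Section~\ref{sec:special} treats special flows. Theorem~\ref{thm:classification} lists all the pairs of values with which every flow has a bi-Lipschitz representation. The section ends with Theorem~\ref{thm:main}.

Section~\ref{sec:bricks} determines the least number of boxes. Its lower bound does not depend on the constructions of the earlier sections.

\section{Torus-valued cocycles}
\label{sec:torus}

Let $X$ be a standard Borel space with a free Borel $\R^d$-flow, written $x+r$, and fix a norm $\|\cdot\|$ on $\R^d$. For $x,y$ in one orbit, $y-x$ is the vector that moves $x$ to $y$, and $\dist(x,y)=\|y-x\|$. Points in different orbits are at infinite distance. We write $|\cdot|$ for the maximum norm on $\R^N$ and for the induced distance to $0$ in $\T^N=\R^N/\Z^N$, and put $[d]=\{1,\dots,d\}$. A \textbf{gauge} is a non-decreasing unbounded function $\omega:[0,\infty)\to(0,\infty)$.

\subsection{Markers}

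For every $R>0$ there is a Borel subset of $X$ whose distinct points are more than $R$ apart and which comes within distance $R$ of every point; see~\cite[Corollary~1.2]{Kec} and~\cite[Section~2]{Slu17}. The following consequence is a form of the marker lemma of Boykin and Jackson~\cite{BJ} (see also~\cite[Lemma~A.2]{MU}).

\begin{lemma}
\label{lem:markers}
Let $R_n\to\infty$ be positive reals. There are Borel sets $\CC_n\subseteq X$ such that distinct points of $\CC_n$ are more than $10R_n$ apart and $\liminf_n\dist(x,\CC_n)/R_n\le1/2$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $\mathcal D_n$ be as above for $R=10R_n$, and let $t_1,\dots,t_l$ be $1/2$-dense in the ball of radius $10$ in $\R^d$. For every $x$, some $j$ satisfies
\[
\liminf_n\dist(x+R_nt_j,\mathcal D_n)/R_n\le1/2.
\]
The left-hand side is Borel and constant on orbits, and hence so is the least such index $j(x)$. Put $\CC_n=\{x: x+R_nt_{j(x)}\in\mathcal D_n\}$.
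\end{proof}

\subsection{Reduction to a dense subspace}

The proof of the next theorem uses summably small corrections. This device goes back to Rudolph, and it also underlies the construction of rational grids in~\cite{SluTC} and~\cite[Lemma~A.4]{SSW}. Our bump functions are relatives of the Lipschitz shifts of~\cite{Slu23}. Here, however, the bumps have unbounded heights and may overlap, and nested regions are replaced by a forest.

\begin{theorem}
\label{thm:torus}
Let $F\subseteq\R^N$ be a linear subspace such that $F+\Z^N$ is dense, let $\iota:\R^d\to\R^N$ be linear, let $\epsilon>0$, and let $\omega$ be a gauge. There are a Borel map $\theta:X\to\T^N$ and a Borel cocycle $\eta:\R^d\times X\to F$ such that for all $x$ and $r$
\[
\theta(x+r)=\theta(x)+\iota r+\eta(r,x)\pmod{\Z^N},\qquad |\eta(r,x)|\le\min\{\epsilon\|r\|,\omega(\|r\|)\}.
\]
\end{theorem}

\begin{proof}
For $n\ge1$ pick a finite ordered set $F_n\subseteq F$ with $2^{-n}$-dense image in $\T^N$, and let $L_n=\max_{f\in F_n}|f|$. Put $R_0=1$ and choose $R_n\ge10R_{n-1}$ so large that
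\begin{equation}
\label{eq:radii}
\frac{2R_{n-1}L_n}{R_n}\le2^{-n},\qquad
L_n\min\Bigl\{2,\frac t{R_n}\Bigr\}\le2^{-n}\min\{\epsilon t,\omega(t)\}\quad\text{for all }t\ge0.
\end{equation}
To see that the second condition can be met, consider $t\le\sqrt{R_n}$ and $t\ge\sqrt{R_n}$ separately. Take $\CC_n$ from Lemma~\ref{lem:markers}.

A \textbf{node} of level $n$ is a pair $(n,c)$ with $c\in\CC_n$. It is \textbf{close} to $x$ if $\dist(x,c)\le2R_n$. Its \textbf{parent} is the node $(m,c')$ with the least $m>n$ such that
\[
\dist(c,c')\le R_m+4R_n.
\]
The parent exists and is unique by Lemma~\ref{lem:markers}. Call $m-n$ the \textbf{gap} of $(n,c)$. We need three observations.
\begin{enumerate}[(a)]
\item If $(n,c)$ is close to $x$, then so is its parent, because $R_m+6R_n\le2R_m$.
\item Suppose that $(n,c)$ is close to $x$, $m>n$, $c^*\in\CC_m$, and $\dist(x,c^*)\le R_m$. Then $(m,c^*)$ is an ancestor of $(n,c)$. Indeed, a node of level $k<m$ that is close to $x$ lies within $R_m+2R_k$ of $c^*$, so its parent has level at most $m$. By (a), some ancestor of $(n,c)$ has level $m$ and is close to $x$. The only such node is $(m,c^*)$.
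\item Suppose that $(n,c)$ has parent $(m,c')$, $n<k<m$, $c''\in\CC_k$, and $\dist(c,c'')\le3R_k$. Then $(k,c'')$ has a smaller gap than $(n,c)$. Indeed, $\dist(c'',c')\le R_m+4R_n+3R_k\le R_m+4R_k$, so the parent of $(k,c'')$ has level at most $m$.
\end{enumerate}

Let $\beta(t)=\max\{0,\min\{1,3-t\}\}$. We will choose $f_n:\CC_n\to F_n$ and put
\[
u_n(x)=\sum_{c\in\CC_n}\beta\bigl(\dist(x,c)/R_n\bigr)f_n(c).
\]
At most one term is non-zero. If $(n,c)$ has parent $(m,c')$, let $f_n(c)$ be the first element of $F_n$ such that
\begin{equation}
\label{eq:choice}
\Bigl|\iota(c-c')+f_n(c)+\sum_{n<k<m}u_k(c)\Bigr|\le2^{-n}\quad\text{in }\T^N.
\end{equation}
By (c), the sum involves only values $f_k(c'')$ at nodes with smaller gaps. Thus \eqref{eq:choice} defines Borel functions $f_n$ by recursion on the gap, for all levels at once.

Different bumps of level $n$ are at least $4R_n$ apart, so
\begin{equation}
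\label{eq:bump}
|u_n(x+r)-u_n(x)|\le L_n\min\{2,\|r\|/R_n\}.
\end{equation}
By \eqref{eq:radii}, the series $\eta(r,x)=\sum_n\bigl(u_n(x+r)-u_n(x)\bigr)$ converges to an $F$-valued Borel cocycle with the required bound.

When a node $(n,c)$ is close to $x$, put
\[
\theta_n(x)=\iota(x-c)+\sum_{k<n}u_k(x)\in\T^N.
\]
Let $(m,c')$ be its parent. Since $u_n(x)=f_n(c)$, we have
\[
\theta_m(x)-\theta_n(x)=\iota(c-c')+f_n(c)+\sum_{n<k<m}u_k(x).
\]
By \eqref{eq:bump} and \eqref{eq:radii}, $\sum_{k>n}|u_k(x)-u_k(c)|\le\sum_{k>n}2R_nL_k/R_k\le2^{-n}$. Together with \eqref{eq:choice} this gives $|\theta_m(x)-\theta_n(x)|\le2^{1-n}$. Hence $\theta_n(x)$ converges along the ancestors of the lowest node close to $x$. The limit $\theta(x)$ is a Borel function of $x$.

Finally, let $y=x+r$. For infinitely many $m$, some point of $\CC_m$ is within $R_m$ of both $x$ and $y$. By (b), the chains of ancestors used for $x$ and for $y$ eventually coincide. Along their common part,
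\[
\theta_n(y)-\theta_n(x)=\iota r+\sum_{k<n}\bigl(u_k(y)-u_k(x)\bigr),
\]
and it remains to pass to the limit.
\end{proof}

On each orbit, $\theta$ has a \textbf{lift} $\Theta$ with values in $\R^N$ that satisfies
\[
\Theta(x+r)=\Theta(x)+\iota r+\eta(r,x).
\]
It is unique up to adding an integer vector. In our applications $F=\ker\pi$, where $\pi:\R^N\to\R^d$ is linear, $\pi(\Z^N)$ is dense, and $\pi\iota$ is the identity. The group $F+\Z^N=\pi^{-1}(\pi(\Z^N))$ is then dense, because $\pi$ is open, and
\begin{equation}
\label{eq:lift}
\pi\Theta(x+r)=\pi\Theta(x)+r.
\end{equation}

\subsection{Rudolph's tilings}

A \textbf{brick} is a set $\prod_{i\le d}[0,b_i)$ with all $b_i>0$. A \textbf{Borel tiling} of the flow by bricks $B_j$ is a family of Borel sets $Z_j\subseteq X$ such that the \textbf{tiles} $z+B_j$, $z\in Z_j$, partition $X$. We call $z$ the \textbf{corner} of its tile. As in~\cite{Rud88,KQS}, tiles are parallel to the axes and are never rotated. The next proof adapts de Bruijn's grid method~\cite{dB} to slightly curved grids.

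\begin{theorem}
\label{thm:rudolph}
Let $a_i,b_i>0$ with $a_i/b_i\notin\Q$ for $i\in[d]$. Every free Borel $\R^d$-flow has a Borel tiling by the $2^d$ bricks whose $i$-th side is $a_i$ or $b_i$ for each $i$.
\end{theorem}

\begin{proof}
Let $\mathbf 1=(1,1)$ and $\pi_i(p,q)=a_ip+b_iq$. For $\vartheta\in\R^2$ put
\[
\Delta_i(\vartheta)=\bigl[\pi_i(\lceil\vartheta\rceil-\mathbf 1),\ \pi_i\lfloor\vartheta\rfloor\bigr),
\]
with rounding done coordinatewise. This interval has length $0$, $a_i$, $b_i$, or $a_i+b_i$. For fixed $u\in\R^2$, the intervals $\Delta_i(u+t\mathbf 1)$ are the jumps of the non-decreasing step function $t\mapsto\pi_i\lfloor u+t\mathbf 1\rfloor$. Hence $y\in\Delta_i(u+t\mathbf 1)$ if and only if $t$ equals
\[
g_{i,y}(u)=\min\{t':\pi_i\lfloor u+t'\mathbf 1\rfloor>y\}.
\]
The function $g_{i,y}$ is non-increasing in each coordinate and satisfies $g_{i,y}(u+t\mathbf 1)=g_{i,y}(u)-t$, so it is $1$-Lipschitz.

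Apply Theorem~\ref{thm:torus} with $\R^N=(\R^2)^d$, $\pi=\prod_i\pi_i$, $(\iota r)_i=r_i\mathbf 1/(a_i+b_i)$, and a small $\epsilon$. By \eqref{eq:lift}, we may use $r=\pi\Theta$ as a coordinate on an orbit. Then $\Theta(r)=\iota r+u(r)$, where $u$ is $\epsilon$-Lipschitz. Attach to $r$ the possibly empty box $\prod_i\Delta_i(\Theta_i(r))$. A point $y$ lies in this box exactly when
\[
r_i=(a_i+b_i)\,g_{i,y_i}(u_i(r))\quad\text{for all }i.
\]
For small $\epsilon$ this is the fixed point equation of a contraction, so every $y$ lies in exactly one box. Changing the lift shifts the coordinate and the boxes by the same vector. The partition of the orbit is therefore independent of the lift, and it is Borel. Cut each side of length $a_i+b_i$ into two.
\end{proof}

\section{Special representation theorem}
\label{sec:special}

\subsection{Special flows}

Let $T$ be a free Borel $\Z^d$-action on $Z$. Let $\rho:\Z^d\times Z\to\R^d$ be a Borel cocycle such that each map $\rho(\cdot,z)$ is injective and tends to infinity. The \textbf{special flow} over $T$ generated by $\rho$ is the translation action on the quotient of $Z\times\R^d$ by the identifications $(z,r)\sim(T_nz,r+\rho(n,z))$. The cocycle is \textbf{$(K_1,K_2)$-bi-Lipschitz}, where $K_1,K_2>0$, if $K_1\|n\|\le\|\rho(n,z)\|\le K_2\|n\|$ for all $n$ and $z$.

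We use the description of special flows from~\cite[Section~4.4]{Slu23}. A \textbf{discrete cross-section} is a Borel set $Z\subseteq X$ that meets each orbit in a non-empty locally finite set. A \textbf{special representation} of a flow is a triple $(Z,T,\rho)$, where $Z$ is a discrete cross-section, $T$ is a free Borel $\Z^d$-action whose orbits are the intersections of $Z$ with the orbits of the flow, and
\[
T_nz=z+\rho(n,z).
\]
The map $(z,r)\mapsto z+r$ then identifies our flow with the special flow over the action $n\mapsto T_{-n}$ generated by $(n,z)\mapsto\rho(n,T_{-n}z)$. Every special flow arises in this way. This reversal of direction affects neither the values nor the estimates considered below.

\subsection{Height cocycles}

The representations we construct are governed by a single integer-valued cocycle.

\begin{theorem}
\label{thm:height}
Suppose that $a_1,\dots,a_d,v\in\R^d$ generate a dense subgroup. Let $s\in(0,1)^d$ be such that the linear map $M$ with $Me_i=a_i+s_iv$ is invertible, and let $\omega$ be a gauge. Every free Borel $\R^d$-flow has a special representation with a bi-Lipschitz cocycle of the form
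\[
\rho(n,z)=\sum_in_ia_i+h(n,z)v,
\]
where $h$ is a $\Z$-valued cocycle such that
\[
h(e_i,z)\in\{0,1\}\qquad\text{and}\qquad|h(n,z)-s\cdot n|\le1+\omega(\|n\|).
\]
\end{theorem}

\begin{proof}
We may assume that $\omega(t)\le1+\sqrt t$. Define $\pi:\R^d\times\R\to\R^d$ and $\iota$ by
\[
\pi(p,t)=\sum_ip_ia_i+tv,\qquad\iota r=(M^{-1}r,\ s\cdot M^{-1}r).
\]
Then $\pi\iota$ is the identity. Moreover, $\pi$ is injective on $\Z^{d+1}$, since $d$ vectors cannot generate a dense subgroup of $\R^d$. Choose $C$ such that $\|Mp\|\le C\min\{|p|,\|p\|\}$ for all $p$, and $\epsilon>0$ such that
\[
C\epsilon\le1/2,\qquad2C(d+1)\epsilon\|e_i\|<\min\{s_i,1-s_i\}\quad\text{for all }i.
\]
Apply Theorem~\ref{thm:torus} with this $\epsilon$ and the gauge $\omega(t/(2C))/(d+1)$. Split $\theta=(\theta',\theta'')$, $\Theta=(\Theta',\Theta'')$, and $\eta=(\eta',\eta'')$ according to $\R^{d+1}=\R^d\times\R$.

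The map $r\mapsto r+M\eta'(r,x)$ differs from the identity by a contraction, so $\Theta'$ is a bijection from each orbit onto $\R^d$. The Borel set $Y=\{y:\theta'(y)=0\}$ therefore carries a free Borel $\Z^d$-action $S$, defined by $\Theta'(S_ny)=\Theta'(y)+n$. It is transitive within each orbit of the flow.

Fix $y\in Y$ and $n\in\Z^d$, and put $r=S_ny-y$ and $\delta=\Theta''(S_ny)-\Theta''(y)$. Then
\[
n=M^{-1}r+\eta'(r,y),\qquad\delta=s\cdot M^{-1}r+\eta''(r,y).
\]
The first equality gives $\|r\|\le C\|n\|+\|r\|/2$, that is, $\|r\|\le2C\|n\|$. The two together give
\begin{equation}
\label{eq:delta}
|\delta-s\cdot n|\le(d+1)|\eta(r,y)|\le\min\{2C(d+1)\epsilon\|n\|,\ \omega(\|n\|)\}.
\end{equation}
In particular, $0<\delta<1$ when $n=e_i$.

Let $f(y)\in[0,1)$ represent $\theta''(y)$, and move $y$ to $z(y)=y-f(y)v$. By \eqref{eq:lift} we have $r=\pi(n,\delta)$, whence
\[
z(S_ny)-z(y)=\pi(n,h),\qquad\text{where }h=\lfloor\Theta''(S_ny)\rfloor-\lfloor\Theta''(y)\rfloor.
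\]
This vector is non-zero for $n\ne0$. Thus $y\mapsto z(y)$ is a Borel injection, and it transfers $S$ to an action $T$ on its Borel image $Z$. The integer $h$ defines a cocycle $h(n,z)$. It lies in $\{0,1\}$ for $n=e_i$, and the required estimate follows from \eqref{eq:delta} and $|h-\delta|<1$.

Finally, $\rho(n,z)-Mn=(h(n,z)-s\cdot n)v$ is $O(\sqrt{\|n\|})$ uniformly in $z$. For each $n\ne0$, the function $\rho(n,\cdot)$ takes finitely many values, none of them zero. Hence $\rho$ is bi-Lipschitz and $Z$ is discrete.
\end{proof}

\begin{remark}
For $d=1$, Theorem~\ref{thm:height} gives a short proof of the main theorem of~\cite{Slu19}, with a discrepancy bound in place of uniform convergence of frequencies.
\end{remark}

\subsection{Obstructions}

One flow will witness the optimality of all our results.

\begin{definition}
A free Borel $\R^d$-flow with an invariant probability measure $\mu$ is \textbf{Poisson-like} if it is mixing and, for each non-empty $I\subseteq[d]$, the action of $\Z^I$ has completely positive entropy.
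\end{definition}

An example is the translation action on the free part of the Poisson point process. It is mixing, each $\Z^I$ acts on it as a Bernoulli shift, and Bernoulli shifts have completely positive entropy~\cite{Con,OW}. The property passes to invariant conull Borel sets, so the negative results below also rule out constructions that work almost everywhere. It also passes to the action of any coordinate subspace $\R^I$.

Mixing implies that every non-zero translation is ergodic and that there are no non-constant eigenfunctions. Entropy will be used as follows. The \textbf{$R$-name} of $x$ with respect to a Borel set $U$ is $\{n\in\{0,\dots,R\}^d:x+n\in U\}$. If $0<\mu(U)<1$, there is $c>0$ such that
\begin{equation}
\label{eq:names}
\text{the points of any conull set have at least $e^{cR^d}$ distinct $R$-names for large $R$.}
\end{equation}

\begin{proposition}
\label{prop:sharp}
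Let $(Z,T,\rho)$ be a special representation of a Poisson-like flow.
\begin{enumerate}
\item For no $n\ne0$ is the function $\rho(n,\cdot)$ constant.
\item If $M$ is linear, then $\sup_n\|\rho(n,z)-Mn\|=\infty$ on almost every orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
No discrete cross-section is invariant under a non-zero vector. Otherwise the distance to it would be almost everywhere constant by ergodicity. By Fubini's theorem and continuity it would then be constant along almost every orbit, which is absurd. This proves (1).

If (2) fails, then by ergodicity we may assume that the supremum is finite on every orbit. Discreteness of $Z$ forces $M$ to be invertible. Let $g(z)=\sup_n(\rho(n,z)-Mn)$, taken coordinatewise. The cocycle identity gives $g(z)=\rho(m,z)-Mm+g(T_mz)$, or
\[
T_mz+g(T_mz)=z+g(z)+Mm.
\]
So $\{z+g(z):z\in Z\}$ is a discrete cross-section invariant under $Me_1$, which is impossible.
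\end{proof}

\begin{theorem}
\label{thm:classification}
For two-element sets $V_1,\dots,V_d\subseteq\R^d$ the following are equivalent.
\begin{enumerate}
\item Every free Borel $\R^d$-flow has a special representation with a bi-Lipschitz cocycle such that $\rho(e_i,z)\in V_i$ for all $i$ and $z$.
\item Some Poisson-like flow has such a representation.
\item The sets $V_i$ are translates of one another, and their union generates a dense subgroup of $\R^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3) and write $V_i=\{a_i,a_i+v\}$. The determinant $\det(a_1+s_1v,\dots,a_d+s_dv)$ is an affine function of $s$. Its coefficients are, up to sign, the maximal minors of $(a_1,\dots,a_d,v)$, and these are not all zero. So it is non-zero for some $s\in(0,1)^d$, and Theorem~\ref{thm:height} gives (1). Clearly (1) implies (2).

Assume (2). A continuous character $\chi$ that is trivial on $\bigcup_iV_i$ defines an eigenfunction $z+r\mapsto\chi(r)$, where $z\in Z$. Hence $\chi$ is trivial, and the generated subgroup is dense.

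Write $V_i=\{a_i,a_i+v_i\}$ and suppose that the $V_i$ are not all translates of one another. Then for each $i$ there is $l$ with $v_l\ne\pm v_i$. By the cocycle identity,
\[
\rho(e_i,T_{e_l}z)-\rho(e_i,z)=\rho(e_l,T_{e_i}z)-\rho(e_l,z)\in\{0,\pm v_i\}\cap\{0,\pm v_l\}=\{0\}.
\]
Thus $\rho(e_i,T_nz)$ does not depend on $n_l$. For any fixed $C$, the restrictions of the maps $\rho(\cdot,z)$ to $\{n:|n|\le CR\}$ therefore number only $2^{O(R^{d-1})}$.

Let $U=Z+[0,\delta)^d$. Countably many translates of $U$ cover $X$, and for small $\delta$ the sets $U$ and $U+\delta e_1$ are disjoint. So $0<\mu(U)<1$. If the $R$-name of $x$ is non-empty, pick $z=x+p\in Z$ with $p\in[-\delta,R]^d$. A point $m$ belongs to the name exactly when $m-p-\rho(n,z)\in[0,\delta)^d$ for some $n$, and the bi-Lipschitz bound forces $|n|\le CR$ for a constant $C$. Once the restriction of $\rho(\cdot,z)$ is known, the name is determined by comparing each $p_i$ with $R^{O(1)}$ numbers. There are thus $2^{O(R^{d-1})}R^{O(1)}$ names, contrary to \eqref{eq:names}.
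\end{proof}

\subsection{Two-valued representations}

Here is the result we set out to strengthen.

\begin{theorem-nn}[Slutsky~\cite{Slu23}]
For each $\alpha>1$, every free Borel $\R^d$-flow has a special representation whose cocycle is $(\alpha^{-1},\alpha)$-bi-Lipschitz.
\end{theorem-nn}

Our version adds two requirements, and by Proposition~\ref{prop:sharp} both are best possible.

\begin{theorem}
\label{thm:main}
Let $\alpha>1$ and let $\omega$ be a gauge. For every sufficiently small $w\in\R^d$ such that $1,w_1,\dots,w_d$ are rationally independent, the following holds. Every free Borel $\R^d$-flow is isomorphic to a special flow over a free Borel $\Z^d$-action, generated by an $(\alpha^{-1},\alpha)$-bi-Lipschitz cocycle $\rho$ such that, for all $i$, $n$, and $z$,
\[
\rho(e_i,z)\in\{e_i-w,\ e_i+w\}\qquad\text{and}\qquad\|\rho(n,z)-n\|\le\omega(\|n\|).
\]
\end{theorem}

\begin{proof}
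Decreasing the gauge, we may assume that $\omega(\|n\|)\le(1-\alpha^{-1})\|n\|$ for all non-zero $n\in\Z^d$. Let $\|w\|\le\omega(0)/4$. The vectors $a_i=e_i-w$ and $v=2w$ generate a group containing $2(\Z^d+\Z w)$, which is dense by Kronecker's theorem. Apply Theorem~\ref{thm:height} with $s_i=1/2$, so that $M$ is the identity, and with the gauge $\omega/(4\|w\|)$. Then $\rho(e_i,z)=e_i\pm w$ and
\[
\|\rho(n,z)-n\|\le2\|w\|+\omega(\|n\|)/2\le\omega(\|n\|).
\]
Consequently $\alpha^{-1}\|n\|\le\|\rho(n,z)\|\le(2-\alpha^{-1})\|n\|\le\alpha\|n\|$.
\end{proof}

\section{The least number of bricks}
\label{sec:bricks}

\subsection{From cocycles to tilings}

We first obtain the Borel version of the upper bound of~\cite{KQS}, with a different set of bricks.

\begin{theorem}
\label{thm:upper}
Let $v\in(0,1)^d$ be such that $1,v_1,\dots,v_d$ are rationally independent. Let $B_0=[0,1)^d$, and let $B_i$ be obtained from $B_0$ by shortening its $i$-th side to $v_i$. Every free Borel $\R^d$-flow has a Borel tiling by $B_0,\dots,B_d$.
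\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:height} with $a_i=e_i$ and $s_i=1/2$; here $\det M=1+\frac12\sum_iv_i\ne0$. Let $v^i=(v_1,\dots,v_i,0,\dots,0)$, and put
\[
Z_0=Z,\qquad Z_i=\{z+e_i+v^{i-1}:z\in Z,\ h(e_i,z)=1\}.
\]
Take $z\in Z$ as the origin of its orbit and write $h(n)=h(n,z)$. The proposed tiles are the cubes $n+h(n)v+B_0$, and the slabs $n+e_i+h(n)v+v^{i-1}+B_i$ for which $h(n+e_i)=h(n)+1$. In both cases call $h(n)$ the height of the tile.

Fix $y\in\R^d$ and define $H:\Z\to\Z$ by
\[
H(kd+i)=h\bigl(\lfloor y-kv-v^i\rfloor\bigr),\qquad k\in\Z,\ 0\le i\le d.
\]
At each step $H$ decreases by $0$ or $1$. The point $y$ lies in a cube of height $k$ exactly when $H(kd)=k$. It lies in a $B_i$-slab of height $k$ exactly when $H(kd+i-1)=k+1$ and $H(kd+i)=k$. In either case that tile is determined by $y$, $k$, and its shape, and $H(kd)\ge k\ge H((k+1)d)$. So $k$ must be the largest integer with $H(kd)\ge k$.

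Consider this $k$. If $H(kd)=k$, then $y$ lies in one cube and in no slab. Otherwise $H$ passes from $k+1$ to $k$ exactly once between $kd$ and $(k+1)d$, and $y$ lies in one slab and in no cube.
\end{proof}

\subsection{Collapsing tilings}

As in the planar case treated in~\cite{KQS}, the lower bound will come from showing that a tiling by too few bricks has zero entropy. Our tool is the deformation of tilings by additive maps, an idea that goes back to Dehn~\cite{Dehn}.

Fix a Borel tiling of a Poisson-like flow by finitely many bricks $B_j=\prod_i[0,b_{ij})$. Let $W\subseteq\R$ be the $\Q$-span of all the $b_{ij}$.

\begin{lemma}
\label{lem:coset}
On almost every orbit, any two corners differ by an element of $W^d$.
\end{lemma}

\begin{proof}
Let $g(x)$ be the $i$-th coordinate of the vector from the corner of the tile containing $x$ to $x$. Consecutive tiles along a line parallel to $e_i$ abut, so $g(x+te_i)\equiv g(x)+t$ modulo $W$. Hence the set
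\[
A_r=\{x:g(x+r)\equiv g(x)+r_i \bmod W\}
\]
is invariant under $e_i$. For small $r$ it has positive measure, because it contains every $x$ that shares a tile with $x+r$. By ergodicity, $A_r$ is conull for small $r$, and therefore for all $r$. Now apply Fubini's theorem, noting that each tile has positive volume.
\end{proof}

To iterate deformations we need a notion that does not refer to the original flow. A \textbf{measured tiling} consists of
\begin{itemize}
\item a countable Borel equivalence relation $E$ on $Z$ with a non-zero finite invariant measure $\nu$,
\item a Borel cocycle $\varrho:E\to\R^d$, and
\item a Borel assignment $z\mapsto B(z)$ of bricks from a finite list,
\end{itemize}
such that for every $z$ the boxes $\varrho(z,z')+B(z')$, $z'Ez$, partition $\R^d$.

A measured tiling defines a flow on $Y=\{(z,y):y\in B(z)\}$, in which $(z,y)+r=(z',y')$ when $y+r=\varrho(z,z')+y'$. Invariance of $\nu$ implies that this flow preserves the product of $\nu$ and Lebesgue measure. Conversely, the corners of our Borel tiling form a measured tiling, by the standard correspondence between invariant measures of a flow and of a cross-section~\cite[Section~4]{Slu17}.

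\begin{lemma}
\label{lem:collapse}
Consider a measured tiling in which the $i$-th coordinate of $\varrho$ and the $i$-th sides of the bricks lie in $W$. Let $\zeta:W\to\R$ be additive and non-negative on the $i$-th sides of all tiles, and suppose that it is positive on some such side in each $E$-class. Apply $\zeta$ to the $i$-th coordinate of $\varrho$ and to the $i$-th sides, and delete the tiles that become empty. Off an invariant null set, the result is a measured tiling.
\end{lemma}

\begin{proof}
We restrict $E$ and $\nu$ to the surviving tiles, so only the partition property needs proof. A line parallel to $e_i$ meets the old tiles in consecutive intervals $[s_n,s_{n+1})$, and it meets the new ones in the intervals $[\zeta s_n,\zeta s_{n+1})$. The new tiles are therefore disjoint. It suffices to show that $\zeta s_n\to\pm\infty$ as $n\to\pm\infty$ on almost every line. Indeed, if a locally finite family of half-open boxes misses a point $p$, then it misses some cube $p+[0,\delta)^d$.

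For $\xi=(z,y)\in Y$ and $\xi+r=(z',y')$, put $c(r,\xi)=\zeta(\varrho_i(z,z'))$. This is a real-valued cocycle, and $c(e_i,\cdot)$ is bounded and non-negative. By Birkhoff's theorem, the limit $\gamma(\xi)=\lim_{|n|\to\infty}c(ne_i,\xi)/n$ exists almost everywhere. For each $r$,
\[
c(ne_i,\xi+r)-c(ne_i,\xi)=c(r,\xi+ne_i)-c(r,\xi).
\]
The right-hand side divided by $n$ tends to $0$ in measure. So $\gamma$ is invariant under the whole flow, and $\{\gamma=0\}$ agrees almost everywhere with an invariant Borel set $Y_0$.

We have $\int_{Y_0}c(ne_i,\cdot)=n\int_{Y_0}\gamma=0$. On the other hand, when $n$ exceeds all the sides, $c(ne_i,\cdot)$ is positive on the surviving tiles. These occur in every orbit, so $Y_0$ is null. Thus $\gamma>0$ almost everywhere, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{Rigidity}

We would like to delete all bricks but one, spending one direction on each. The non-negativity assumption in Lemma~\ref{lem:collapse} restricts the order in which this can be done. A suitable schedule is provided by the next lemma, a version of the linkage trees of Sturmfels and Zelevinsky~\cite{SZ}.

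\begin{lemma}
\label{lem:tree}
Let $d\ge2$ and $J=[d-1]$. Suppose that sets $D_j\subseteq[d]$, $j\in J$, satisfy
\begin{equation}
\label{eq:hall}
\Bigl|\bigcup_{j\in S}D_j\Bigr|\ge|S|+1\quad\text{for all non-empty }S\subseteq J,
\end{equation}
and let reals $c_{ij}$ be given for $i\in D_j$. There is a tree with vertex set $[d]$ and edges indexed by $J$, with both endpoints of $j$ in $D_j$, that has the following property. For a vertex $k$, let $\sigma_k(j)$ be the endpoint of $j$ farther from $k$. Then $J$ can be linearly ordered so that $l$ precedes $j$ whenever $i=\sigma_k(j)$ belongs to $D_l$ and $c_{il}<c_{ij}$.
\end{lemma}

\begin{proof}
Consider the polytope of non-negative arrays $(x_{ij})_{j\in J,\,i\in D_j}$ such that $\sum_ix_{ij}=d$ for every $j$ and $\sum_jx_{ij}=d-1$ for every $i$. By Hall's theorem, for each $k$ there is a matching of $J$ onto $[d]\setminus\{k\}$ that sends each $j$ into $D_j$. The sum of these $d$ matchings lies in the polytope, which is therefore non-empty.

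Let $x$ be an extreme point that minimizes $\sum c_{ij}x_{ij}$. Its support is a bipartite graph on $[d]\sqcup J$. This graph has no cycles, since we could add and subtract a small amount alternately along one. So it has at most $2d-2$ edges. Each $j$ has degree at least $2$, because $x_{ij}\le d-1$. Hence the support is a spanning tree in which each $j$ has degree exactly $2$. View $j$ as an edge between its two neighbors.

Fix $k$, and write $j\to l$ if $i=\sigma_k(j)\in D_l$ and $c_{il}<c_{ij}$. Suppose that this relation has a cycle. For each arrow $j\to l$ of the cycle, move the same small amount from $x_{\sigma_k(j)j}$ to $x_{\sigma_k(j)l}$. This preserves the constraints and lowers the cost, a contradiction. So the relation is acyclic, and the required order exists.
\end{proof}

\begin{proposition}
\label{prop:rigid}
Let $d\ge2$, and consider a Borel tiling of a Poisson-like flow by $B_0,\dots,B_{d-1}$ in which the $B_0$-tiles cover a set of positive measure. Suppose that the sets $D_j=\{i:b_{ij}/b_{i0}\notin\Q\}$ satisfy \eqref{eq:hall}. Then the following holds on almost every orbit. If $P$ is a finite set of tiles and $P'$ is any partition of $\bigcup P$ into translates of the bricks, then $P$ and $P'$ have the same $B_0$-tiles.
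\end{proposition}

\begin{proof}
By ergodicity and Lemma~\ref{lem:coset}, we may assume that each orbit contains a $B_0$-tile and that differences of corners lie in $W^d$. For each $i$ choose a $\Q$-linear map $\lambda_i:W\to\R$ with kernel $\Q b_{i0}$. For $i\in D_j$ put
\[
t_{ij}=b_{ij}/\lambda_i(b_{ij}),\qquad\zeta_{ij}(a)=a-t_{ij}\lambda_i(a).
\]
Then $\zeta_{ij}(b_{i0})=b_{i0}$ and $\zeta_{ij}(b_{ij})=0$. Moreover, $\zeta_{ij}(b_{il})\ge0$ unless $i\in D_l$ and $|t_{il}|<|t_{ij}|$. Take the tree given by Lemma~\ref{lem:tree} for $c_{ij}=|t_{ij}|$.

For a vertex $k$, let $\phi^k:W^d\to\R^d$ act as the identity on coordinate $k$, and as $\zeta_{ij}$ on coordinate $i=\sigma_k(j)$ for each $j\in J$. If an edge $j$ joins $k$ and $k'$, then $\sigma_k$ and $\sigma_{k'}$ differ only at $j$. Therefore $\phi^k$ followed by $\zeta_{kj}$ on coordinate $k$ is the same map as $\phi^{k'}$ followed by $\zeta_{k'j}$ on coordinate $k'$. Call this map $\psi^j$.

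We claim that, on almost every orbit, each $\psi^j$ is injective on the corners of $B_0$-tiles, one corner being taken as the origin. Let $k$ be an endpoint of $j$. Run through $l\in J$ in the order associated with $k$, and apply Lemma~\ref{lem:collapse} with the map $\zeta_{il}$ in direction $i=\sigma_k(l)$. Each step is legitimate: its direction has not been used before, the $B_0$-tiles survive, and every brick on which $\zeta_{il}$ is negative has already been deleted. After step $l$ no $B_l$-tiles remain. At the end only $B_0$-tiles are left, so we may apply the lemma once more, with $\zeta_{kj}$ in direction $k$. The images of the $B_0$-tiles under $\psi^j$ thus form a tiling, and the claim follows.

Now let $P$ and $P'$ be as in the statement, and let $P_j$ and $P'_j$ be the sets of corners of their $B_j$-tiles. The corners of $P'$ also lie in $W^d$, as one sees by following a coordinate line from a tile to the boundary of $\bigcup P$. The indicator functions of the tiles in $P$ and in $P'$ have the same sum. Applying the distributional derivative $\partial_1\cdots\partial_d$ gives the identity
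\[
\sum_{j=0}^{d-1}\Bigl(\sum_{p\in P_j}[p]-\sum_{p\in P'_j}[p]\Bigr)\prod_{i=1}^d\bigl(1-[b_{ij}e_i]\bigr)=0
\]
in the group ring $\Z[W^d]$. The ring homomorphism induced by $\phi^k$ annihilates every term with $j\ne0$, and it fixes the product for $j=0$. Since $\Z[\R^d]$ is an integral domain, $\phi^k(P_0)=\phi^k(P'_0)$ as multisets. In particular, $|P_0|=|P'_0|$.

Take $p\in P'_0$, and for each $k$ choose $p^k\in P_0$ with $\phi^k(p^k)=\phi^k(p)$. If an edge $j$ joins $k$ and $k'$, then $\psi^j(p^k)=\psi^j(p)=\psi^j(p^{k'})$, so $p^k=p^{k'}$ by the claim. As the tree is connected, all the $p^k$ are equal. But $p^k$ and $p$ have the same $k$-th coordinate, so this common point is $p$. Hence $P'_0\subseteq P_0$, and the two sets coincide.
\end{proof}

\subsection{The lower bound}

We can now prove the conjecture of Kra, Quas, and \c{S}ahin. Together with Theorem~\ref{thm:upper}, it shows that the least number of bricks that tile all free $\R^d$-flows is $d+1$, both in Borel dynamics and in ergodic theory.

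\begin{theorem}
\label{thm:lower}
No Poisson-like $\R^d$-flow has a Borel tiling by at most $d$ bricks. In particular, no $d$ bricks measurably tile almost every orbit of the Poisson point process.
\end{theorem}

\begin{proof}
Take a counterexample with the least $d$. A single brick with first side $b$ cannot tile a mixing flow, since the function $z+y\mapsto\exp(2\pi\sqrt{-1}\,y_1/b)$, where $z$ is a corner and $y$ lies in the brick, would be non-constant and invariant under $be_1$. So $d\ge2$.

For non-empty $I\subseteq[d]$, slicing the tiles gives a Borel tiling of the Poisson-like $\R^I$-flow by the projected bricks. By minimality, fewer than $d$ bricks cannot tile a Poisson-like $\R^d$-flow. Hence there are exactly $d$ bricks $B_0,\dots,B_{d-1}$, and the tiles of each shape cover a set of positive measure.

Condition \eqref{eq:hall} holds as well. If it failed for $S$, we could pick $d-|S|$ directions outside $\bigcup_{j\in S}D_j$; call this set $I$. The projections to $\R^I$ of the bricks indexed by $S\cup\{0\}$ would have commensurable sides in each direction, so they could all be cut into copies of one brick. The $\R^I$-flow would then be tiled by $d-|S|=|I|$ bricks, contrary to minimality.

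Let $U$ be the union of the $B_0$-tiles, so that $0<\mu(U)<1$. We count the $R$-names of the points whose orbits satisfy Proposition~\ref{prop:rigid}. Take such a point $x$ as the origin, and let $P(x)$ be the set of tiles that meet $Q=[0,R]^d$. Let $\tau_1,\dots,\tau_m$ be those that meet $\partial Q$, and let $p_1,\dots,p_m$ be their corners. Then $m=O(R^{d-1})$ and $\bigcup P(x)=Q\cup\bigcup_a\tau_a$.

Let $\Sigma$ be the set of sums of at most $CR$ side lengths, including the empty sum, where $C$ is a large constant. It has $R^{O(1)}$ elements. Follow a line from a tile of $P(x)$ in direction $-e_i$ until it reaches $\partial Q$. This shows that, for some $a$, both endpoints of the $i$-th side of that tile lie in $p_{a,i}+\Sigma$.

The \textbf{type} of $x$ records the number $m$, the shapes of the $\tau_a$, and, for each $i$, all equalities and inequalities among the numbers
\[
p_{a,i}+s\quad(a\le m,\ s\in\Sigma)\qquad\text{and}\qquad0,1,\dots,R.
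\]
These relations specify a face of an arrangement of $R^{O(1)}$ hyperplanes in $\R^{dm}$. An arrangement of $L$ hyperplanes in $\R^{D}$ has at most $(2L+1)^D$ faces. So there are $\exp(O(R^{d-1}\log R))$ types.

Suppose that $x$ and $x'$ have the same type, and mark the data of $x'$ with primes. There are increasing homeomorphisms $\kappa_i$ of $\R$ that fix $0,\dots,R$ and send each $p_{a,i}+s$ to $p'_{a,i}+s$. Their product $\kappa$ maps every tile of $P(x)$ onto a translate of itself. It also maps $Q$ onto $Q$ and $\tau_a$ onto $\tau'_a$. Hence $\kappa(P(x))$ is a partition of $\bigcup P(x')$ into translates of the bricks. By Proposition~\ref{prop:rigid}, it has the same $B_0$-tiles as $P(x')$. Since $\kappa$ fixes the integer points of $Q$, the points $x$ and $x'$ have the same $R$-name.

A conull set therefore has only $\exp(O(R^{d-1}\log R))$ distinct $R$-names, which contradicts \eqref{eq:names}.
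\end{proof}

\end{document}
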